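# Dynamical Chiral Symmetry Breaking on the Light Front: Exact DLCQ Energy and Selection of the Vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chiral Yukawa model is studied in discretized light-cone quantization (DLCQ) with a cutoff that does not depend on the fermion mass. The lowest energy of the fermions is obtained in closed form for an arbitrary inhomogeneous scalar and pseudoscalar background and any box length. In a long box it becomes the longitudinal integral of a quantum relative entropy. At leading order in $1/N$, this shows that the symmetric Hamiltonian itself generates the symmetry-breaking potential, so the mass-dependent cutoff of earlier treatments can be derived. It also gives the difference between the vacuum energies of the phases. One solution of the zero-mode constraint, unique up to chiral rotations, is stable against localized disturbances of any shape and size, and all others are unstable. At finite $N$, with c-number zero modes, we bound the corrections to the energy and find the exact condition for the Hamiltonian to be bounded below.

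PACS numbers: 11.30.Rd, 11.30.Qc, 11.15.Pg

## I. INTRODUCTION

In the equal-time formalism, chiral symmetry breaks because a nonsymmetric state has the lowest energy. The Nambu–Jona-Lasinio (NJL) model [1] is the standard example. The light-front (LF) formalism [2] appears to leave no room for this argument, since the Fock vacuum is an eigenstate of the full Hamiltonian at any coupling. In DLCQ the order parameter is carried instead by a longitudinal zero mode, which obeys a constraint [3].

Itakura and Maedan [4] applied this idea to a chiral Yukawa model whose heavy-boson limit is the NJL model. At leading order in $1/N$ they identified the zero-mode constraint with the gap equation. Their argument leaves three things open.

- The constraint is linear in the fermion mass $M$, an instance of the loss of mass information on the LF [5]. It becomes a gap equation only after $M$ is put into the cutoff by hand, and some ways of doing this give wrong answers.
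- All solutions have the same vacuum energy. The phase is chosen by looking for tachyons, which tests only small fluctuations.
- The oscillating boson modes are dropped in solving the constraint, and the error of the large-$N$ approximation is not bounded.

The missing information has been supplied in several ways. One may use a mass-dependent cutoff [6], tilt the quantization surface [7], split operator products in LF time [8], resum zero-mode contributions to the effective potential [9], or match to the covariant theory [10,11]. These methods recover the conventional results, but each adds an ingredient that is not in the DLCQ Hamiltonian. Recent LF treatments still take the condensate or the covariant gap equation as input [12,13], and Ref. [11] lists the dynamical selection of the vacuum as an open question.

We show that the information is already in the DLCQ Hamiltonian. It cancels for constant fields, and it appears when the field depends on $x^-$. The use of coherent states of nonzero modes is due to Rozowsky and Thorn [14], and Sugihara studied an effective energy for nonuniform fields in DLCQ [15]. Both treated scalar theories with a quartic potential in the Lagrangian. Here the potential must come from the Dirac sea, so the fermion problem has to be solved in an arbitrary background.

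That solution, Eq. (4.5), is our main result. To our knowledge it is new, as are the stability results drawn from it. The gap equation that it implies is the conventional one, as it must be.

Section II defines the model and Sec. III gives the constraints. In Sec. IV we present the exact energy and derive the gap equation. Section V treats the selection of the phase, the condensate, the Nambu–Goldstone configurations and finite $N$. Section VI concludes, and the longer proofs are in the appendices.

## II. THE MODEL

### A. Definition of the model

We use the Lagrangian of Ref. [4]. In terms of $\phi=m+\sigma+i\pi$ it is

$$
\mathcal L=\bar\Psi\left(i\gamma^\mu\partial_\mu-{\rm Re}\,\phi-i\gamma_5\,{\rm Im}\,\phi\right)\Psi
+\frac{N}{2\mu^2}|\partial\phi|^2-\frac{N}{2\lambda}|\phi-m|^2 . \tag{2.1}
$$

There are $N$ copies of $\Psi$, and the bare mass satisfies $m\ge0$. The bosons have no self-interaction, so any symmetry breaking is dynamical.

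### B. Setup in the LF quantization

Let $x^\pm=(x^0\pm x^3)/\sqrt2$. The coordinate $x\equiv x^-$ lies on a circle of length $\ell=2L$. Bosons are periodic. Fermions are antiperiodic, with modes $e^{-iqx}$ and $q\in(2\pi/\ell)(\mathbb Z+\frac12)$. A bar denotes the average over $x$, and $\phi_0=\bar\phi$ is the zero mode.

The transverse plane is a finite square lattice [16] of spacing $a$ and area $A$, so that $\int d^2x_\perp=a^2\sum_{\rm sites}$. Transverse derivatives act by multiplication with the momentum in the Brillouin zone, which preserves chiral symmetry. Bosons are periodic and fermions antiperiodic in these directions too. Every fermion momentum then has $p_\perp^2>0$.

We combine the site and helicity labels into one index with $d=2A/a^2$ values. The symbol tr is the trace over this index.

## III. CLASSICAL ASPECT

### A. Constraints

From the Weyl components $(R_1,R_2)$ and $(L_1,L_2)$ of $\Psi$, form $\psi=2^{1/4}(R_1,L_2)$ and $\eta=2^{1/4}(L_1,R_2)$. The fermionic Lagrangian is

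$$
\psi^\dagger i\partial_+\psi+\eta^\dagger i\partial_-\eta-\frac{\eta^\dagger D\psi+{\rm h.c.}}{\sqrt2},
\qquad
D=\begin{pmatrix}\phi&-p^\dagger\\ p&\phi^*\end{pmatrix},\quad p=p_1+ip_2 . \tag{3.1}
$$

The fermionic constraint is $i\partial_-\eta=\chi/\sqrt2$, where $\chi=D\psi$. Eliminating $\eta$ gives

$$
P^-=\sum_{\rm copies}\sum_q\frac{\chi_q^\dagger\chi_q}{2q}
+N\int d^3x\left[\frac{|\nabla_\perp\phi|^2}{2\mu^2}+\frac{|\phi-m|^2}{2\lambda}\right]. \tag{3.2}
$$

The zero-mode constraints state that $P^-$ is stationary with respect to $\phi_0(x_\perp)$.

### B. The transverse mass matrix

The fermion energy will depend on the background only through the nonnegative $d\times d$ matrix

$$
W(x)=DD^\dagger=\begin{pmatrix}p_\perp^2+|\phi|^2&[\phi,p^\dagger]\\ [p,\phi^*]&p_\perp^2+|\phi|^2\end{pmatrix}. \tag{3.3}
$$

A chiral rotation conjugates $W$ by a constant unitary matrix. For constant real $\phi=M$ we write $W_M=p_\perp^2+M^2$. Taking the trace in the momentum basis gives, for any function $g$,

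$$
{\rm tr}\left[g(p_\perp^2)W\right]=2\sum_{p_\perp}g(p_\perp^2)\left(p_\perp^2+\frac1A\int d^2x_\perp|\phi|^2\right). \tag{3.4}
$$

## IV. QUANTUM ASPECTS

### A. The Hamiltonian as a sum of squares

We keep the modes of $\eta$ with $|q|<Q=2\pi n_F/\ell$. The integer $n_F$ is independent of all masses and fields.

At leading order in $1/N$ the bosons are in a coherent state, so $\phi(x,x_\perp)$ is a classical function. Section V D bounds the error of this step. For each copy of the fermion define

$$
H_+=\sum_{0<q<Q}\frac1{2q}\left(\chi_q^\dagger\chi_q+\chi_{-q}\chi_{-q}^\dagger\right)\ge0 . \tag{4.1}
$$

The anticommutator of $\chi_q$ and $\chi_q^\dagger$, summed over components, is ${\rm tr}\,\overline W$. By Eq. (3.4), up to a constant,

$$
P^-=\sum_{\rm copies}H_++NB[\phi],\qquad
B[\phi]=\int d^3x\left[\frac{|\nabla_\perp\phi|^2}{2\mu^2}+\frac r2|\phi|^2-h\,{\rm Re}\,\phi\right], \tag{4.2}
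$$

where

$$
r=\frac1\lambda-I,\qquad h=\frac m\lambda,\qquad
I=\frac{2}{\ell a^2}\sum_{0<q<Q}\frac1q=\frac1{\pi a^2}\sum_{j=0}^{n_F-1}\frac1{j+1/2}. \tag{4.3}
$$

The quantity $\mu^2r$ is the squared zero-mode mass of Ref. [4]. We hold $r$ and $h$ fixed as $n_F\to\infty$, which is the usual logarithmic renormalization of the coupling.

If $\phi$ does not depend on $x$, then $H_+$ annihilates the Fock vacuum. For $\phi=M$ the zero-mode constraint is therefore

$$
rM=h . \tag{4.4}
$$

This is the linear equation found in Ref. [4] before the cutoff is modified. We leave the cutoff unchanged and let the background vary.

### B. Exact energy of the Dirac sea

Let $E_Q[W]$ be the lowest eigenvalue of $H_+$. For $t>0$, solve $\partial_xU=-tW(x)U$ with $U(0)=1$, and call the matrix obtained after one period $U_t=U(\ell)$.

**Result 1.** *Let $D(x)$ be any periodic Lipschitz matrix function that is invertible at one point at least. As $Q\to\infty$, $E_Q[W]$ increases to*

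$$
E[W]=\frac1{4\pi}\int_0^\ell dx\,{\rm tr}\,W\left(\ln W-\ln\overline W\right)
-\frac1{2\pi}\int_0^\infty\frac{dt}{t^2}\,\ln\frac{|\det(1+U_t)|}{\det(1+e^{-t\ell\overline W})}. \tag{4.5}
$$

The proof is in Appendix A. It involves no expansion in the amplitude, in derivatives or in $1/\ell$.

As a check, take $W={\rm diag}(w_1,w_2)+\delta(\sigma_+e^{2\pi inx/\ell}+{\rm h.c.})$. Second-order perturbation theory for $H_+$ gives

$$
\frac{\ell\delta^2}{4\pi}\sum_{j=0}^{n-1}\frac1{w_1(n-j-\frac12)+w_2(j+\frac12)} .
$$

At order $\delta^2$, the two terms of Eq. (4.5) are the integral and the remainder in the Abel–Plana formula for this sum.

If $\phi$ depends only on $x$, the matrices $W(x)$ commute and the second term of Eq. (4.5) vanishes. With $\rho=|\phi|^2$ one finds

$$
E=A\int_0^\ell dx\left[F(\rho)-F(\bar\rho)\right],\qquad
F(\rho)=\frac1{2\pi A}\sum_{p_\perp}\left[(p_\perp^2+\rho)\ln\left(1+\frac\rho{p_\perp^2}\right)-\rho\right]. \tag{4.6}
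$$

The function $F$ is the fermion-loop effective potential, normalized by $F(0)=F'(0)=0$. It is strictly convex. Thus the DLCQ energy is the effective potential of the local field minus that of the box average. The two cancel for a constant field, which explains the loss of mass information.

### C. Infinite volume and the gap equation

Let $\phi=M$ outside an interval of fixed length $R$. The energy per copy, measured from the Fock vacuum, is

$$
\mathcal P[\phi]=E[W]+B[\phi]-B[M].
$$

Introduce the quantum relative entropy [17]

$$
S(W\|W')={\rm tr}\left[W\ln W-W\ln W'-W+W'\right]. \tag{4.7}
$$

By Klein's inequality [17] it is nonnegative, and it vanishes only for $W=W'$. Appendix B shows that

$$
E[W]=\frac1{4\pi}\int dx\,S(W(x)\|W_M)+O(1/\ell). \tag{4.8}
$$

No $x$ derivatives appear. This agrees with the familiar absence of derivative corrections in null backgrounds [18].

The dependence on the exterior value $M$ can be isolated. From the definition (4.7),

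$$
S(W\|W_M)=S(W\|W_0)-S(W_M\|W_0)-{\rm tr}\,(W-W_M)(\ln W_M-\ln W_0).
$$

By Eq. (3.4), the last trace equals $4\pi F'(M^2)\int d^2x_\perp(|\phi|^2-M^2)$. It can therefore be absorbed into $r$, with the following outcome.

**Result 2.** *For every Lipschitz profile that equals $M$ outside a fixed interval,*

$$
\mathcal P[\phi]=\int dx\left(\mathcal E[\phi(x,\cdot)]-\mathcal E[M]\right)+O(1/\ell), \tag{4.9}
$$

$$
\mathcal E[\phi]=\frac{S(W\|W_0)}{4\pi}+\int d^2x_\perp\left[\frac{|\nabla_\perp\phi|^2}{2\mu^2}+\frac{r_0}2|\phi|^2-h\,{\rm Re}\,\phi\right],
\qquad r_0=r-2F'(M^2). \tag{4.10}
$$

For transversely constant fields, $\mathcal E=AV$ with

$$
V(\phi)=\frac{r_0}2|\phi|^2+F(|\phi|^2)-h\,{\rm Re}\,\phi . \tag{4.11}
$$

Consider first the symmetric Hamiltonian, with $M=h=0$ and $r_0=r$. For $\lambda>1/I$ we have $r<0$, and $V$ has a circle of nonzero minima. This Hamiltonian therefore generates the symmetry-breaking potential without any further input.

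Next compare different exteriors. Two Hamiltonians describe phases of one theory when they have the same local functional $\mathcal E$, up to a constant. By Eq. (4.10) this holds exactly when they share $r_0$ and $h$. The Hamiltonian with exterior $M$ must then have

$$
r=r(M)=r_0+2F'(M^2),
$$

and the zero-mode constraint (4.4) becomes

$$
M\left[r_0+\frac1{\pi A}\sum_{p_\perp}\ln\left(1+\frac{M^2}{p_\perp^2}\right)\right]=h . \tag{4.12}
$$

This is the gap equation $V'(M)=0$.

The cutoff of Ref. [4] amounts to the replacement $I\to I-2F'(M^2)$, which is now derived. To compare the formulas, let $A\to\infty$ and replace the Brillouin zone by the disk $p_\perp^2<2\Lambda^2$. Then

$$
2F'(M^2)=\frac{M^2}{4\pi^2}\left(1+\ln\frac{2\Lambda^2}{M^2}\right)+O(M^4/\Lambda^2),
$$

which is their mass-dependent term.

### D. The zero mode in the presence of a profile

A profile disturbs the zero mode, so we must check that imposing the constraint does not change Eq. (4.9). Let $rM=h$, and write $\phi=M+f+c(x_\perp)$ with $f$ localized. Varying $c$ varies $\phi_0$ at fixed oscillating modes.

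*(a) Any profile, $r>0$.* Here $\mathcal P\ge\frac r2(\ell-R)\int d^2x_\perp|c|^2$. A minimizing $c$ therefore exists, solves the constraint, and is $O(\ell^{-1/2})$.

The error in Eq. (4.8) is uniform for exteriors near $W_M$, so this $c$ changes $E$ by $o(1)$. It changes $B$ by a nonnegative term plus $O(c)$. The minimum is also no larger than the value at $c=0$. Hence the constrained energy has the same limit (4.9).

*(b) Profiles independent of $x_\perp$, $r\ne0$.* Take $c$ constant. The nonuniform components of the constraint then hold by translation invariance. By Eq. (4.6), the remaining component is

$$
r\ell c=-\int dx\left\{rf+2\phi\left[F'(\rho)-F'(\bar\rho)\right]\right\}. \tag{4.13}
$$

Outside the interval, $\rho-\bar\rho=O(1/\ell)$. The right side is therefore continuous and bounded for $|c|\le1$, uniformly in $\ell$. Brouwer's fixed-point theorem gives a solution $c=O(1/\ell)$, which changes $\mathcal P$ by $O(1/\ell)$.

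If $M=h=0$ and $f$ is odd in $x$, then $c=0$ is an exact solution and the field has no zero mode at all.

The broken phase with $r=0$ is reached by taking $h\to0$ after $\ell\to\infty$. This is the order of limits required by Tsujimaru and Yamawaki [19].

## V. PHYSICS IN THE NONPERTURBATIVE REGION

### A. Selection of the phase

For $M>0$, the function $r(M)$ increases from $r_0$ to infinity, while $h/M$ does not increase. Equation (4.12) thus has exactly one positive solution $M_0$ if $h>0$ or $r_0<0$. Otherwise its only solution is $M_0=0$. In both cases $r(M_0)\ge0$.

Apply the identity leading to Eq. (4.10) with $M=M_0$, and use $r(M_0)M_0=h$. This gives

$$
\mathcal E[\phi]-\mathcal E[M_0]=\frac{S(W\|W_{M_0})}{4\pi}
+\int d^2x_\perp\left[\frac{|\nabla_\perp\phi|^2}{2\mu^2}+\frac{r(M_0)}2|\phi-M_0|^2\right]\ge0 . \tag{5.1}
$$

Equality requires a constant $\phi$ with $|\phi|=M_0$. For $h>0$ it requires $\phi=M_0$.

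Now let $M$ be a solution that is not related to $M_0$ by a symmetry. Then $V(M)>V(M_0)$. Also $r(M)<0$, because either $h>0$ and $M<0$, or $h=M=0$ and $r_0<0$.

By Eqs. (4.9) and (5.1), a profile of length $R$ has limiting energy at least $-NAR[V(M)-V(M_0)]$. A plateau $\phi=M_0$ with thin walls approaches this bound, and by Sec. IV D it can be made to obey the constraint. We have proved:

**Result 3.** *At leading order in $1/N$ and for $\ell\to\infty$, no localized disturbance of the solution $M_0$ has negative energy. For any inequivalent solution $M$, the infimum of $P^-$ over profiles confined to a length $R$ is*

$$
-NAR\,[V(M)-V(M_0)]<0 .
$$

The Fock vacua all have zero energy, but the difference of their energy densities is a property of each unstable Hamiltonian. In the chiral limit it is

$$
N[V(0)-V(M_0)]=\frac N{2\pi A}\sum_{p_\perp}\left[M_0^2-p_\perp^2\ln\left(1+\frac{M_0^2}{p_\perp^2}\right)\right]. \tag{5.2}
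$$

This criterion is stronger than a test of small fluctuations. In the model without the pseudoscalar field, for $r_0<0$ and small $h>0$, the solution near $-M_0$ is a local minimum of $V$. The argument above uses only real profiles for the upper bound, so it still rejects that solution.

### B. The local condensate

For $\phi=\phi(x)$, the Hellmann–Feynman theorem gives the fermion bilinears as derivatives of $E_Q-\frac I2\int d^3x\,\rho$. The functions $E_Q$ are convex in $W$ (Appendix A) and converge to the differentiable function (4.6). Their derivatives therefore converge as well. After smearing in $x$,

$$
\langle\bar\Psi\Psi\rangle+i\langle\bar\Psi i\gamma_5\Psi\rangle
=-N\phi(x)\left[I-2F'(|\phi(x)|^2)+2F'(\bar\rho)\right]+o(1) \tag{5.3}
$$

as $n_F\to\infty$.

For a constant field the two $F'$ terms cancel. For a plateau in the symmetric exterior, $\bar\rho\to0$ as $\ell\to\infty$, and the full logarithmic mass dependence survives. On a plateau of height $M_0$ in the chiral limit, Eqs. (4.12) and (5.3) give

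$$
\langle\bar\Psi\Psi\rangle=-NM_0/\lambda .
$$

This condensate is built entirely from nonzero modes of the symmetric Fock space.

### C. Nambu–Goldstone configurations

In the broken phase with $h=0$, we have $r=0$. By Eqs. (4.2) and (4.6) and the strict convexity of $F$, the energy vanishes exactly when $\phi$ is independent of $x_\perp$ and has constant modulus. With exterior $M_0$, these are the configurations

$$
\phi=M_0e^{i\theta(x)}
$$

with arbitrary $\theta$.

The fermions then have the density matrix $u^\dagger\Pi_-u$, where $u=W_{M_0}^{-1/2}D$ is unitary and $\Pi_-$ projects on $q<0$. This is the nonlocal chiral transformation of Lenz, Ohta, Thies and Yazaki [20]. Our formula shows that there are no other zero-energy backgrounds.

The momentum of these waves can also be found exactly. Let $u_k$ be the Fourier coefficients of $u$. Since $\sum_{0<q<k}q=\ell k^2/4\pi$, each fermion copy carries

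$$
\frac{\ell}{4\pi}\sum_kk^2\,{\rm tr}\,u_k^\dagger u_k=\frac1{4\pi}\int dx\,{\rm tr}\,\partial_xu^\dagger\partial_xu .
$$

Adding the bosonic momentum gives, for any amplitude and any $\ell$,

$$
P^+=\frac{f_\pi^2}4\int d^3x\,(\partial_x\theta)^2,\qquad
f_\pi^2=4NM_0^2\left[\frac1{\mu^2}+F''(M_0^2)\right]. \tag{5.4}
$$

As $\mu\to\infty$, this is the expression for $f_\pi$ in Ref. [4]. There the gap equation and $f_\pi$ required separately chosen cutoffs. Here both follow from the single function $F$.

### D. Finite $N$

We now quantize the boson modes with $k=2\pi j/\ell$ and $1\le j\le n_B$. The zero mode is kept as the c-number $M$, with $rM=h$. We order $H_+$ as written in Eq. (4.1), normal order $B$, and subtract $NB[M]$. Define

$$
\epsilon_N=\frac{\mu^2(1+\ln n_B)}{2\pi Na^2}\left(I+\frac{\pi^2}{\mu^2a^2}+\frac{|r|}2\right), \tag{5.5}
$$

and let $\mathcal P_Q\le\mathcal P$ be the energy with $E_Q$ in place of $E$.

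**Result 4.** *The following hold for every $N\ge1$.*

*(i) For each classical $\phi$ made of $M$ and the retained modes, there is a state with mean field $\phi$ and*
$$\langle P^-\rangle\le N(\mathcal P_Q[\phi]+A\ell\epsilon_N).$$

*(ii) Every state, with coherent-state (Husimi) probability distribution $\nu$ for the bosons, satisfies*
$$\langle P^-\rangle\ge N\left(\int d\nu\,\mathcal P_Q-A\ell\epsilon_N\right).$$

*(iii) If $r\ge0$, then $P^-\ge0$ and the Fock vacuum is an exact ground state. If $r<0$, then $P^-$ is unbounded below.*

The proof, in Appendix C, uses the coherent-state method of Berezin and Lieb [21].

Parts (i) and (ii) show that the error per copy and unit volume is $O(1/N)$ at fixed cutoffs, uniformly in $A$, $\ell$ and the field. In particular, the odd plateaus of the symmetric Hamiltonian have negative energy at large finite $N$, once enough modes are retained.

Part (iii) shows that the threshold $r=0$ is exact in this ordering. Among the Hamiltonians with $r=r(M)$, only that of $M_0$ is stable, up to chiral rotations.

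## VI. CONCLUSION AND DISCUSSIONS

We have solved the DLCQ fermion problem of the chiral Yukawa model in an arbitrary background. The solution supplies the two things that the zero-mode constraint alone could not: the mass dependence of the gap equation, and an energy criterion for the phase. It uses only the Hamiltonian on one light front and a cutoff on the mode number. Since Result 1 holds for any matrix $D$, it also applies to several flavors and to other Yukawa couplings.

Several limitations remain. The transverse cutoff is kept, as in Ref. [4]. Results 2 and 3 hold at leading order in $1/N$. Result 4 concerns one operator ordering and a c-number zero mode, and its error bound grows logarithmically with $n_F$ and $n_B$. We have not constructed the operator part of the zero mode at finite $N$, nor computed the $1/N$ corrections to $r(M)$. Those corrections would also involve the renormalization of the fermion kinetic mass [10].

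## APPENDIX A: PROOF OF RESULT 1

### 1. Finite cutoff

Let $G=(i\partial_x)^{-1}$ on antiperiodic $\mathbb C^d$-valued functions, and let $G_Q$ be its part with $|q|<Q$. The subscript $qq$ denotes a diagonal $d\times d$ block.

In a state with one-body density matrix $0\le\gamma\le1$, the mean of $H_+$ is

$$
e_Q(\gamma)=\sum_{0<q<Q}\frac1{2q}\,{\rm tr}\left[\Gamma_{qq}+(W-\Gamma)_{-q,-q}\right],\qquad\Gamma=D\gamma D^\dagger . \tag{A1}
$$

This equals $\frac12{\rm Tr}(\gamma D^\dagger G_QD)$ plus a constant. It is minimized by the projector $\gamma_Q$ on the negative eigenvectors of $D^\dagger G_QD$. That operator has finite rank, so the minimum $E_Q$ is attained in Fock space.

Its nonzero eigenvalues are those of $W^{1/2}G_QW^{1/2}$. Hence $E_Q$ is a continuous function of $W$ alone. Every term in Eq. (A1) is nonnegative, so $E_Q$ increases with $Q$.

For invertible $D$, $E_Q$ is the minimum of Eq. (A1) over $0\le\Gamma\le W$. It is therefore subadditive and homogeneous in $W$, and hence convex. These properties extend to all $W\ge0$ by continuity. For constant $W$, the choice $\Gamma=W\Pi_-$ gives $E_Q=0$.

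### 2. Removing the cutoff

Until part 5, assume $W(x)\ge w>0$. Then $\Omega=D^\dagger GD$ is bounded and has trivial kernel. Let $\gamma_\infty$ be its negative spectral projector.

We have $D^\dagger G_QD\to\Omega$ in norm. Spectral projectors converge strongly when the endpoints of the spectral interval are not eigenvalues of the limit (Ref. [22], Theorem VIII.24). Thus $\gamma_Q\to\gamma_\infty$ strongly. For fixed $Q'$,

$$
e_{Q'}(\gamma_\infty)=\lim_Qe_{Q'}(\gamma_Q)\le\lim_QE_Q\le e_\infty(\gamma_\infty).
$$

Letting $Q'\to\infty$ gives $E=e_\infty(\gamma_\infty)$. With $J=D\,{\rm sgn}(\Omega)D^\dagger$, this reads

$$
E=\frac14\sum_q{\rm tr}\left(|G|W-GJ\right)_{qq}, \tag{A2}
$$

and each term is nonnegative.

Now use the strongly convergent integral

$$
{\rm sgn}\,\Omega=\frac1\pi\int_0^\infty dt\,\sum_\pm\Omega(1\pm it\Omega)^{-1}
$$

together with the identities

$$
D\Omega(1\pm it\Omega)^{-1}D^\dagger=W(i\partial_x\pm itW)^{-1}W,
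$$

$$
GW(i\partial_x\pm itW)^{-1}=\frac{G-(i\partial_x\pm itW)^{-1}}{\pm it}.
$$

They give

$$
GJ=XW,\qquad X=\frac1\pi\int_0^\infty\frac{dt}t\,(K_t+K_t^\dagger),\qquad K_t=(\partial_x+tW)^{-1}. \tag{A3}
$$

### 3. The kernel near the diagonal

Let $U_t(y,x)$ solve $\partial_yU=-tW(y)U$ with $U_t(x,x)=1$. Its norm is at most $e^{-tw(y-x)}$ for $y\ge x$. Put

$$
T_{t,x}=U_t(x+\ell,x)\,[1+U_t(x+\ell,x)]^{-1}.
$$

Antiperiodicity and the unit jump of the Green function give, for $0<\varepsilon<\ell$,

$$
(K_t+K_t^\dagger)(x+\varepsilon,x)=U_t(x+\varepsilon,x)(1-T_{t,x})
-\left[U_t(x+\ell,x+\varepsilon)(1-T_{t,x+\varepsilon})\right]^\dagger . \tag{A4}
$$

As $\varepsilon\to0$ at fixed $t$, this tends to $1-T_{t,x}-T_{t,x}^\dagger$.

Fix $t_0>0$ and take $\varepsilon\le\ell/2$. For $t\le t_0$, Eq. (A4) is uniformly $O(t)$. For $t\ge t_0$, it equals $U_t(x+\varepsilon,x)+O(e^{-tw\ell/2})$. These bounds justify integrating the kernel over $t$ in Eq. (A3).

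Since $W$ is Lipschitz, Duhamel's formula gives

$$
\left\|U_t(x+\varepsilon,x)-e^{-t\varepsilon W(x)}\right\|\le Ct\varepsilon^2e^{-tw\varepsilon}.
$$

Therefore, with $\gamma_E$ Euler's constant,

$$
\int_{t_0}^\infty\frac{dt}t\,U_t(x+\varepsilon,x)=-\gamma_E-\ln[t_0\varepsilon W(x)]+O(\varepsilon).
$$

The kernel of $|G|$ is $\pi^{-1}\ln\cot(\pi\varepsilon/2\ell)$, so the terms in $\ln\varepsilon$ cancel in $|G|-X$. The kernel of this difference is bounded. As $\varepsilon\to0^+$ it converges uniformly to the continuous Hermitian matrix $Y(x)$ given by

$$
\pi Y(x)=\ln[\kappa\ell t_0W(x)]+\int_0^\infty\frac{dt}t\left[T_{t,x}+T_{t,x}^\dagger-\mathbf 1_{t<t_0}\right],
\qquad\kappa=\frac{2e^{\gamma_E}}\pi . \tag{A5}
$$

By Hermiticity, the limit $\varepsilon\to0^-$ is the same.

### 4. The trace

Insert a factor $e^{-s|q|}$ in Eq. (A2) and let $s\to0$. The sum tends to $E$ by monotone convergence. In position space this factor is the antiperiodic Poisson kernel, which is an approximate identity. Hence

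$$
E=\frac14\int dx\,{\rm tr}\,Y(x)W(x).
$$

Differentiating the ordered exponential gives

$$
\int dx\,{\rm tr}\,W(x)T_{t,x}=-\partial_t\ln\det(1+U_t).
$$

It follows that

$$
4\pi E=\int dx\,{\rm tr}\,W\ln(\kappa\ell t_0W)
-\int_0^\infty\frac{dt}t\left[2\partial_t\ln|\det(1+U_t)|+\mathbf 1_{t<t_0}\,\ell\,{\rm tr}\,\overline W\right]. \tag{A6}
$$

Subtract the same formula for the constant matrix $\overline W$, whose energy is zero. Then integrate by parts in $t$. The logarithm of the ratio of determinants is $O(t^2)$ at small $t$ and exponentially small at large $t$, so there are no boundary terms. The result is Eq. (4.5).

### 5. Singular backgrounds

For general $W$, subadditivity gives $E[W+\delta]\le E[W]$ for every constant $\delta>0$. Continuity of each $E_Q$ gives $E[W]\le\liminf_{\delta\to0}E[W+\delta]$. Hence $E[W+\delta]\to E[W]$.

Let $b$ be the integral over $x$ of the smallest eigenvalue of $W(x)$. It is positive, because $W$ is continuous and invertible somewhere. Then $\|U_t\|\le e^{-bt}$ and $\ell\overline W\ge b$, uniformly in $\delta$. The $O(t^2)$ bound at small $t$ is also uniform. By dominated convergence the right side of Eq. (4.5) converges as $\delta\to0$, which completes the proof.

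## APPENDIX B: THE LARGE-VOLUME ESTIMATE

Let $W=W_\infty\ge w_0>0$ outside an interval of length $R\le\ell/2$, and let $\|W\|\le w_1$ everywhere. The constants below depend only on $d$, $R$, $w_0$ and $w_1$.

Put $Z=\int dx\,(W-W_\infty)$, so that $\overline W=W_\infty+Z/\ell$. Taylor expansion gives

$$
\ell\,{\rm tr}\,\overline W\ln\overline W=\ell\,{\rm tr}\,W_\infty\ln W_\infty+{\rm tr}\,Z(\ln W_\infty+1)+O(1/\ell).
$$

The first term of Eq. (4.5) is therefore $\frac1{4\pi}\int dx\,S(W\|W_\infty)+O(1/\ell)$.

For the second term, set $W^{(s)}=W_\infty+s(W-W_\infty)$ with $0\le s\le1$. Let $g_t(s)$ be the logarithm of the ratio of determinants for $W^{(s)}$. Then $g_t(0)=0$. Also $g_t'(0)=0$, because the logarithm of each determinant has derivative $-t\,{\rm tr}\,Z(1+e^{t\ell W_\infty})^{-1}$ at $s=0$.

Let $U$ stand for either $U_t$ or $e^{-t\ell\overline W}$, evaluated for $W^{(s)}$. Duhamel's formula gives

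$$
\|\partial_s^jU\|\le(tRw_1)^j\,e^{-t\ell w_0/2},\qquad j=0,1,2 .
$$

The inverse $(1+U)^{-1}$ is uniformly bounded. For $t\ell w_1\le1$ this follows from $\|U-1\|\le1$. For larger $t$ it follows from $\|U\|\le e^{-w_0/2w_1}$.

Thus $|g_t''(s)|\le Ct^2e^{-t\ell w_0/2}$, and the same bound holds for $|g_t(1)|$. Integrating with $dt/t^2$ gives $O(1/\ell)$, which proves Eq. (4.8).

## APPENDIX C: PROOF OF RESULT 4

On a single site, mode $k$ contributes $\Delta_k=\mu^2/(N\ell a^2k)$ to the contraction of $\phi^\dagger$ with $\phi$. The contraction of $\phi$ with itself vanishes. The total is

$$
\Delta=\sum_k\Delta_k\le\frac{\mu^2(1+\ln n_B)}{2\pi Na^2}.
$$

Define

$$
\Theta_\pm=\sum_{\rm copies}\ \sum_{0<q<Q}\frac1{2q}\sum_k\Delta_k
\left(\psi^\dagger_{q\pm k}\psi_{q\pm k}+\psi_{-q\mp k}\psi^\dagger_{-q\mp k}\right).
$$

Each bracket lies between $0$ and $2d$. By Eq. (4.3), $0\le\Theta_\pm\le NA\ell\,\Delta I$.

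Let $\hat H=\sum_{\rm copies}H_+$ with quantized $\phi$. Wick's theorem, applied to the bosons only, gives

$$
\hat H=\,:\!\hat H\!:+\,\Theta_+=\hat H_{\rm anti}-\Theta_- , \tag{C1}
$$

where "anti" denotes antinormal ordering.

*(i)* Take the coherent state of $\phi$ times $N$ copies of the fermion ground state in that background. The normal-ordered terms give exactly $N\mathcal P_Q[\phi]$. The remainder $\Theta_+$ is at most $NA\ell\epsilon_N$.

*(ii)* An antinormal-ordered operator is the integral of its classical symbol against the coherent-state projectors. The fermion operator in the symbol is at least $NE_Q$. The antinormal and normal forms of $NB$ differ by a constant, whose magnitude is at most

$$
NA\ell\,\Delta\left(\frac{\pi^2}{\mu^2a^2}+\frac{|r|}2\right),
$$

since $k_\perp^2\le2\pi^2/a^2$. Together with the bound on $\Theta_-$, this proves the claim.

*(iii)* The operator $\hat H$ is a sum of squares. For $q>0$, both $\chi_q$ and $\chi_{-q}^\dagger$ lower $P^+$, so they annihilate the Fock vacuum. The bosonic term is a sum of number operators with coefficients $(k_\perp^2+\mu^2r)/2k$. This proves the statement for $r\ge0$.

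For $r<0$, apply (i) to $\phi=M+se^{2\pi ix/\ell}$ with $s\ge2|M|$. Then $\rho\ge s^2/4$ and $\overline{(\rho-\bar\rho)^2}=2M^2s^2$. Since $F''(\rho)\le1/(2\pi a^2\rho)$, Eq. (4.6) gives

$$
E\le\frac{2A\ell M^2}{\pi a^2}.
$$

This bound and $\epsilon_N$ are independent of $s$, while $B[\phi]-B[M]=A\ell rs^2/2$. Hence $\langle P^-\rangle\to-\infty$ as $s\to\infty$.
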